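\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\clow}{\underline{c}}
\newcommand{\cupp}{\overline{c}}

\begin{document}

\title[]{The optimal Hermite-Hadamard constant\\ is strictly decreasing in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hermite-Hadamard, subharmonicity, torsion function, solid of greatest attraction}
\subjclass[2020]{26B25, 31B05, 35B50, 49Q10, 52A40.}

\begin{abstract}
Let $c_n$ be the smallest constant such that
$$ \int_{\Omega}{f ~dx} \leq c_n |\Omega|^{\frac{1}{n}} \int_{\partial \Omega}{f ~d\sigma}$$
for all convex domains $\Omega \subset \mathbb{R}^n$ and all subharmonic $f$ with nonnegative boundary values. We prove that $c_2 > c_3 > c_4 > \dots$, so the best dimension-free constant is the planar one, $0.3581\dots$ We also determine $c_n$ up to an explicit factor $1 + O(n^{-2}\log n)$ and show that extremal domains approach the solid of greatest attraction as $n \rightarrow \infty$. The main ingredient is a nearly sharp gradient estimate for the torsion function.
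\end{abstract}
\maketitle

\section{Introduction and results}
\subsection{Introduction.} The average of a convex function over an interval is at most its average over the two endpoints. This is the Hermite-Hadamard inequality, and we are interested in the following analogue in $n \geq 2$ dimensions. Let $\Omega \subset \mathbb{R}^n$ be a bounded convex domain and let $f \in C(\overline{\Omega})$ be subharmonic with $f \geq 0$ on $\partial \Omega$. Then
\begin{equation}\label{hh}
 \int_{\Omega}{f ~dx} \leq c_n |\Omega|^{1/n} \int_{\partial \Omega}{f ~d\sigma},
\end{equation}
where $c_n$ will always denote the optimal constant. The inequality goes back to Steinerberger \cite{stein} for convex $f$. Lu \& Steinerberger \cite{lu} proved the dimension-free bound $c_n \leq \sqrt{2}/\pi \sim 0.45$ and asked whether $c_n$ decays as the dimension grows. Beck et al. \cite{beck} improved the bound to
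\begin{equation}\label{old}
c_n \leq \frac{1}{\sqrt{n}\,\omega_n^{1/n}},
\end{equation}
where $\omega_n$ is the volume of the unit ball. The planar case was studied in \cite{burdzy, hoskins, huang} and has recently been solved by Young \cite{young}, who expressed $c_2 = 0.358127\dots$ through an eigenfunction of the half-Laplacian on an interval.

Less is known for $n \geq 3$. Van den Berg, Bucur \& Nahon \cite{berg} showed that extremal domains exist, are $C^1$ and have a flat face, and numerical optimization by Martinet \cite{martinet} suggests $c_3 \sim 0.309$ and $c_4 \sim 0.284$. We are not aware of an explicit upper bound better than \eqref{old}. That bound does not separate $c_3$ from $c_2$, and in high dimensions it exceeds the lower bound coming from the ellipsoids in \cite{lu} by a factor of $\sqrt{2}$.

\subsection{A sharp dimension-free inequality.} Our main result answers the question of Lu \& Steinerberger: the constant improves with every additional dimension.

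\begin{theorem} The optimal constants in \eqref{hh} satisfy
$$ c_2 > c_3 > c_4 > c_5 > \dots$$
In particular, the smallest constant for which \eqref{hh} holds in all dimensions $n \geq 2$ is $c_2 = 0.358127\dots$ Moreover, with $\gamma$ denoting Euler's constant,
$$ \left(\pi \sqrt{e}~ c_n\right)^n = 2\pi e^{-\frac34 - \frac{\gamma}{2}} \sqrt{n} \left(1 + O\left(\frac{\log n}{n}\right)\right).$$
\end{theorem}

Consecutive constants differ by a relative amount of only about $(\log n)/(2n^2)$. We prove Theorem 1 by locating each $c_n$ with an even smaller error.

\subsection{A nearly sharp gradient estimate.} Let $u$ be the torsion function of $\Omega$,
\begin{align*}
- \Delta u &= 1 \qquad \mbox{in}~\Omega\\
u &= 0\qquad \mbox{on}~\partial \Omega.
\end{align*}
Its relevance was noticed by Niculescu \& Persson \cite{nicu}. If $\Omega$ and $f$ are smooth and $\nu$ is the inner normal, Green's identity gives
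\begin{equation}\label{green}
\int_{\Omega} f~dx = \int_{\partial \Omega} \frac{\partial u}{\partial \nu} f~d\sigma - \int_{\Omega} u \Delta f~dx \leq \|\nabla u\|_{L^{\infty}} \int_{\partial \Omega} f~d\sigma.
\end{equation}
By approximation, a bound $\|\nabla u\|_{L^\infty} \leq C|\Omega|^{1/n}$ for all convex domains implies $c_n \leq C$. The converse is also true, see \cite{beck}.

We write $y = x_n$ for the last coordinate of $x \in \mathbb{R}^n$ and $t = y/|x|$. Averages over the hemisphere $S_+ = \{|x| = 1,~ y > 0\}$ are denoted by $\avg{\cdot}$, and we set
$$ M(a) = \avg{t^a} = \frac{\Gamma\left(\frac{a+1}{2}\right) \Gamma\left(\frac{n}{2}\right)}{\sqrt{\pi}~\Gamma\left(\frac{a+n}{2}\right)}, \qquad p = \frac{n}{n-1}, \qquad U_n = \left(\frac{2}{\omega_n}\right)^{\frac1n} M(p)^{\frac1p}.$$

\begin{theorem} Let $\Omega \subset \mathbb{R}^n$ be a bounded convex domain, $n \geq 3$. Then
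$$ \|\nabla u\|_{L^{\infty}} \leq \cupp_n |\Omega|^{1/n}, \quad \mbox{where} \quad \cupp_n = \frac{n}{n+1}(1 + \varepsilon_n) U_n, \quad \varepsilon_n = \frac{\log(n+1)}{4(n^2-2)}.$$
Moreover,
$$ \frac{n-1}{n} U_n \leq c_n \leq \cupp_n.$$
\end{theorem}

The two bounds differ by less than $1\%$ for all $n \geq 13$. With the better lower bound from Lemma 3 we obtain, for example, $0.300 < c_3 < 0.334$ and $0.277 < c_4 < 0.298$. We do not determine the exact value of $c_n$ for any $n \geq 3$.

The number $U_n$ has a classical meaning. By H\"older's inequality, the convex body of given volume that maximizes the attraction $\int y|x|^{-n}dx$ exerted on the origin is a dilate of
$$ \mathcal{G}_n = \left\{x \in \mathbb{R}^n : |x|^n < y\right\},$$
the \textit{solid of greatest attraction} (see \cite{playfair} for $n=3$). For unit volume the maximum is $|S_+|\,U_n$. The same body describes the extremal domains in high dimensions.

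\begin{theorem} Let $n \geq 3$ and $0 \leq \delta \leq n$. If a bounded convex domain $\Omega \subset \mathbb{R}^n$ satisfies $\|\nabla u\|_{L^\infty} \geq (1 - \delta/n) c_n |\Omega|^{1/n}$, then there is a body $G$ similar to $\mathcal{G}_n$ with $|G| = |\Omega|$ and
$$ \frac{|\Omega \triangle G|}{|\Omega|} \leq 2 \sqrt{\delta} + 3 \sqrt{\frac{\log n}{n}}.$$
\end{theorem}

As in Young's planar argument \cite{young}, we bound the normal derivative by a linear functional of the radial function of $\Omega$, after which H\"older's inequality gives both the estimate and its stability. Young's functional is the first variation at an explicit extremal domain, found by conformal mapping. No such domain is known for $n \geq 3$, and we obtain our functional from an integral identity instead.

\section{Some Lemmata}

The first lemma contains the main idea. For $z \geq 0$ we define
$$ w = \sqrt{1+z^2}, \qquad \kappa(z) = \left(\frac{w+1}{2} + \frac1n\right)^{-1}, \qquad g(z) = \frac{\lambda(w-1)}{2 + \lambda(w-1)},$$
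where $\lambda = n/(n+1)$. Then $\kappa = \lambda(1-g)$, and $g$ increases from $0$ to $1$. The function
$$ \eta(t) = \int_0^1 g\left(\frac{1-\rho^2}{2\rho t}\right) \rho^{n-1} d\rho, \qquad 0 < t \leq 1,$$
is therefore decreasing and satisfies $0 \leq \eta \leq 1/n$.

\begin{lemma}[A linear bound] Let $R$ be a smooth positive function on the unit sphere that is even in $y$. Let $D = \{s\theta : |\theta| = 1,~0 \leq s < R(\theta)\}$ and let $v$ be the torsion function of $D_+ = D \cap \{y > 0\}$. Then
$$ \frac{\partial v}{\partial y}(0) \leq \frac{n}{n+1} \avg{R\, t\,(1 + \eta(t))}.$$
\end{lemma}

\begin{proof} Let $h \in C^{\infty}(\overline{D})$ be the harmonic function with boundary values $y|x|^{-n}$. It is odd in $y$. The odd extension of $v$ solves $-\Delta v = \operatorname{sgn} y$ in $D$. Differentiating the Green's function of $D$ with respect to its pole, at $0$ and in direction $e_n$, gives $(y|x|^{-n} - h)/(n \omega_n)$. Since $|S_+| = n\omega_n/2$, we obtain
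\begin{equation}\label{poisson}
\frac{\partial v}{\partial y}(0) = \frac{1}{|S_+|} \int_{D_+} \left(\frac{y}{|x|^n} - h\right) dx = \avg{Rt} - \frac{1}{|S_+|}\int_{D_+} h~dx.
\end{equation}
We need a lower bound on the last integral. The maximum principle shows that $y (\max R)^{-n} \leq h \leq y|x|^{-n}$ in $D_+$. As $h$ is odd, $h/y$ is smooth on $\overline{D}$, and we can write
$$ h = \frac{y}{\ell^n}$$
with $\ell$ smooth and positive on $\overline{D}$, $\ell \geq |x|$ in $D$ and $\ell = |x|$ on $\partial D$. (If $D$ is a ball centered at $0$, then $\ell$ is its radius.) The equation $\Delta h = 0$ becomes
\begin{equation}\label{pde}
\operatorname{div}\left(y^2 \ell^{-n-1} \nabla \ell\right) = 0.
\end{equation}
On $D_+$ we introduce
$$ \xi = \frac{x}{\ell}, \qquad \rho = |\xi| \leq 1, \qquad z = \frac{\ell^2 - |x|^2}{2 \ell y} = \frac{1-\rho^2}{2\rho t}, \qquad b = \frac{\xi + z e_n}{w},$$
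and we evaluate $w$ and $\kappa$ at this $z$. From $2 z \xi_n = 1-\rho^2$ we get $|b| = 1$ and $b \cdot \xi = (1+\rho^2)/(2w)$, so that
\begin{equation}\label{bxi}
|b - \xi|^2 = (1+\rho^2)\left(1 - \frac1w\right) \leq \frac{2(w-1)}{w}.
\end{equation}
Differentiating $2yz = \ell - |x|^2/\ell$ gives
$$ y \nabla z = \frac{1+\rho^2}{2} \nabla \ell - w b.$$

\textit{Step 1: testing the equation.} Let $\phi(0) = 0$ and $\phi' = \kappa/w$. Since $\phi'$ is decreasing and at most $2/(1+z^2)$, the function $\phi$ is bounded and $\phi(z) \geq z\phi'(z)$. We multiply \eqref{pde} by $\ell \phi(z)$, which vanishes on $\partial D$, and integrate by parts over $D \cap \{y > \tau\}$. The boundary term on $\{y = \tau\}$ is $O(\tau^2)$. Letting $\tau \rightarrow 0$ yields
$$ \int_{D_+} h \left[ \left(\xi_n \phi + \frac{1+\rho^2}{2}\phi'\right) |\nabla \ell|^2 - \kappa\, b \cdot \nabla \ell \right] dx = 0,$$
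where the integrand is bounded. The coefficient of $|\nabla \ell|^2$ is at least $(z\xi_n + (1+\rho^2)/2)\phi' = \kappa/w$, and thus
\begin{equation}\label{one}
0 \leq \int_{D_+} h \kappa \left( b \cdot \nabla \ell - \frac{|\nabla \ell|^2}{w} \right) dx.
\end{equation}

\textit{Step 2: integrating along rays.} Fix $\theta \in S_+$, let $t = \theta_n$, and set
$$ K_t(\rho) = \int_0^{\rho} \kappa\left(\frac{1-r^2}{2rt}\right) r^{n-1} dr.$$
The first factor of the integrand increases with $r$, so $K_t(\rho) \leq \kappa \rho^n/n$. Along the ray $x = s\theta$ we have $s\, d\rho/ds = \rho(1 - \xi \cdot \nabla \ell)$ and hence
$$ \frac{d}{ds}\big( s K_t(\rho) \big) = K_t(\rho) + \kappa \rho^n (1 - \xi \cdot \nabla \ell) \leq \kappa \rho^n \left(1 + \frac1n - \xi \cdot \nabla \ell\right).$$
We multiply by $t$ and integrate over $0 < s < R(\theta)$ and $\theta \in S_+$. Since $\rho = 1$ at $s = R(\theta)$ and $h\,dx = t \rho^n\, ds\, d\theta$, this gives
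\begin{equation}\label{two}
\int_{S_+} R\, t\, K_t(1)\, d\theta \leq \int_{D_+} h \kappa \left(1 + \frac1n - \xi \cdot \nabla \ell\right) dx.
\end{equation}

\textit{Step 3: completing the square.} By \eqref{bxi},
$$ 1 + \frac1n + (b - \xi)\cdot \nabla \ell - \frac{|\nabla \ell|^2}{w} \leq 1 + \frac1n + \frac{w}{4}|b-\xi|^2 \leq \frac{w+1}{2} + \frac1n = \frac{1}{\kappa}.$$
Adding \eqref{one} and \eqref{two} therefore shows $\int_{S_+} R\,t\,K_t(1)\,d\theta \leq \int_{D_+} h\,dx$. We insert this into \eqref{poisson} and use $1 - K_t(1) = 1 - \lambda(1/n - \eta(t)) = \lambda(1 + \eta(t))$.
\end{proof}

The function $\eta$ is of size $1/n$ near the equator but much smaller on average.

\begin{lemma}[The error term] For $n \geq 3$,
$$ \avg{t^p (1+\eta)^p}^{1/p} \leq (1 + \varepsilon_n) M(p)^{1/p}.$$
\end{lemma}

\begin{proof} Let $q = 1 + 1/(2n(n-1))$. As $1 < p < 2$ and $0 \leq \eta \leq 1/n$, Taylor's formula gives $(1+\eta)^p \leq 1 + p\eta + p(p-1)\eta^2/2 \leq 1 + pq\eta$. Hence
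\begin{equation}\label{cheb}
\left(\frac{\avg{t^p(1+\eta)^p}}{\avg{t^p}}\right)^{1/p} \leq 1 + q \frac{\avg{t^p \eta}}{\avg{t^p}} \leq 1 + q \frac{\avg{t \eta}}{\avg{t}} = 1 + \frac{q}{n}\, \mathbb{E}\, g(z).
\end{equation}
The second step is Chebyshev's inequality for the decreasing function $\eta$ and the increasing function $t^{p-1}$. In the last step $z = (1-\rho^2)/(2\rho t)$, where $\rho$ and $t$ are independent random variables in $(0,1)$ with densities $n \rho^{n-1}$ and $(n-1)t(1-t^2)^{(n-3)/2}$.

We estimate the tail of $z$. Fix $r > 0$ and define $\mu = \mu(t)$ by $\sinh \mu = r t$. Then $z > r$ exactly when $\rho < e^{-\mu}$, so $\mathbb{P}(z > r) = \mathbb{E}\,e^{-n\mu}$. The function
$$ \Xi(t) = e^{-n\mu}\left(\cosh 2\mu + \frac{n}{2} \sinh 2\mu\right)$$
satisfies $\Xi(0) = 1$, $\Xi' = -(n^2-4) r^2 t e^{-n\mu}$ and $\Xi \geq (1 + (n+2)r^2t^2) e^{-n\mu}$. Since $(n-1)(n+2) \geq n^2-4$,
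\begin{align*}
-\frac{d}{dt}\left[(1-t^2)^{\frac{n-1}{2}} \Xi\right] &= t(1-t^2)^{\frac{n-3}{2}} \left[(n-1)\Xi + (1-t^2)(n^2-4)r^2 e^{-n\mu}\right] \\
&\geq t(1-t^2)^{\frac{n-3}{2}} e^{-n\mu} \left[n-1 + (n^2-4)r^2\right].
\end{align*}
Integrating over $(0,1)$ and putting $s = \lambda r^2$, we find
$$ \mathbb{P}(\lambda z^2 > s) \leq \frac{1}{1+As}, \qquad \mbox{where} \quad A = \frac{(n+1)(n^2-4)}{n(n-1)}.$$
Let $W = \sqrt{1+\lambda z^2}$. Concavity of the square root gives $\lambda(w-1) \leq W-1$, and so $g(z) \leq (W-1)/(W+1) \leq \frac12 \log W$. Consequently,
$$ \mathbb{E}\,g(z) \leq \frac14\, \mathbb{E} \log(1 + \lambda z^2) \leq \frac14 \int_0^{\infty} \frac{ds}{(1+s)(1+As)} = \frac{\log A}{4(A-1)}.$$
The right-hand side decreases in $A$. If $n \geq 4$, then $A \geq n+1$ and $q \leq n^2/(n^2-2)$, so the last term in \eqref{cheb} is at most $\varepsilon_n$. If $n = 3$, then $A = 10/3$ and $q = 13/12$, and that term is at most $0.047 < \varepsilon_3$.
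\end{proof}

The lower bounds come from a family of bodies that connects $\mathcal{G}_n$ to the half-ball.

\begin{lemma}[Examples] Let $n \geq 2$, $0 \leq d \leq 1$ and $\beta = (1-d)/(n-1)$. Then
$$ c_n \geq \frac{n-1+d}{n+d} \left(\frac{2}{\omega_n}\right)^{\frac1n} \frac{M(1+\beta)}{M(n\beta)^{1/n}}.$$
\end{lemma}

\begin{proof} Let $\alpha = d(d+n-2)/(n-1) \in [0,1]$ and $H = |x|^d t^{\alpha}$. In the upper half-space,
$$ \Delta H = -\alpha(1-\alpha) |x|^{d-2} t^{\alpha-2}(1-t^2) \leq 0,$$
so $f = (y|x|^{-n} - H)_+$ is continuous and subharmonic there. Since $1 - \alpha = \beta(n-1+d)$, it is positive precisely on
$$ B = \left\{y > 0,~ |x| < t^{\beta}\right\} = \left\{y > 0,~ |x| < y^{\beta/(1+\beta)}\right\}.$$
This set is convex because $y^{\beta/(1+\beta)}$ is concave. Polar coordinates give
$$ |B| = \frac{\omega_n}{2} M(n\beta) \qquad \mbox{and} \qquad \int_B f~dx = \left(1 - \frac{1}{n+d}\right)|S_+|\,M(1+\beta).$$
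We apply \eqref{hh} to $f$ on $B \cap \{y > \tau\}$. Only the flat face contributes to the boundary integral, and it contributes at most $\int_{\{y = \tau\}} y|x|^{-n} d\sigma = |S_+|$. Now let $\tau \rightarrow 0$.
\end{proof}

The choice $d = 0$ gives $c_n \geq (1 - 1/n)U_n$. The choice $d = 2/n$ gives
\begin{equation}\label{lower}
c_n \geq \clow_n := \frac{n^2-n+2}{n^2+2} \left(\frac{2}{\omega_n}\right)^{\frac1n} \frac{M(1+\beta)}{M(n\beta)^{1/n}}, \qquad \beta = \frac{n-2}{n(n-1)}.
\end{equation}

\begin{lemma}[Stirling's formula] Let $a_0 = \log(2\pi) + \frac14 - \frac{\gamma}{2} = 1.7992\dots$ For $n \geq 16$,
$$ \log\left(\pi \sqrt{e}~U_n\right) = \frac{\frac12 \log n + a_0}{n} + \frac{1}{n^2}\left(\frac{\pi^2 n}{48(n-1)} - \frac{1}{12}\right) - r_n, \qquad 0 \leq r_n \leq \frac{1}{2n^3}.$$
\end{lemma}

\begin{proof} With $s = 1/(2n-2)$, the definition of $U_n$ reads
$$ \log U_n = \frac{\log 2}{n} + \log \frac{\Gamma\left(\frac n2 + 1\right)}{\sqrt{\pi}} + \frac{n-1}{n} \log \frac{2\,\Gamma(1+s)}{n\sqrt{\pi}~\Gamma\left(\frac{n+1}{2} + s\right)}.$$
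Let $X = \frac n2 \log \frac n2 - \frac n2$. We use the classical expansions, with $\vartheta_i \in [0,1]$,
\begin{align*}
\log \Gamma\left(\tfrac n2 + 1\right) &= X + \frac{\log(\pi n)}{2} + \frac{1}{6n} - \frac{\vartheta_1}{45n^3},\\
\log \Gamma\left(\tfrac{n+1}{2}\right) &= X + \frac{\log(2\pi)}{2} - \frac{1}{12n} + \frac{\vartheta_2}{45n^3},\\
\log \Gamma\left(\tfrac{n+1}{2} + s\right) &= \log \Gamma\left(\tfrac{n+1}{2}\right) + s \log \frac n2 + \vartheta_3\, s\left(\frac{s}{n} + \frac{1}{6n^2}\right),\\
\log \Gamma(1+s) &= -\gamma s + \frac{\pi^2}{12}s^2 - \vartheta_4 \frac{\zeta(3)}{3}s^3.
\end{align*}
The third one follows by integrating $0 < \psi(x + \frac12) - \log x < 1/(24x^2)$, where $\psi = \Gamma'/\Gamma$. Inserting them gives the stated formula with
\[ 0 \leq n^3 r_n \leq \frac{2}{45} + \frac{n}{4(n-1)} + \frac{1}{12} + \frac{\zeta(3)n^2}{24(n-1)^2} < \frac12. \qedhere \]
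\end{proof}

\section{Proofs}
We begin with the gradient estimate, from which the other two results are derived.

\begin{proof}[Proof of Theorem 2] By \cite[Theorem 1]{berg}, the torsion function of a bounded convex domain is differentiable on $\overline{\Omega}$, its gradient vanishes at boundary points with more than one supporting hyperplane, and $\|\nabla u\|_{L^\infty}$ is attained on $\partial \Omega$. After a rigid motion we may thus assume that $0 \in \partial \Omega$, $\Omega \subset \{y > 0\}$ and
$$ \|\nabla u\|_{L^\infty} = \lim_{s \downarrow 0} \frac{u(se_n)}{s}.$$
The radial function $R(\theta) = \max\{s \geq 0 : s\theta \in \overline{\Omega}\}$ is bounded and upper semicontinuous on $\overline{S_+}$. Its even extension is therefore the pointwise limit of a decreasing sequence of smooth positive functions that are even in $y$. The corresponding domains $D_+$ contain $\Omega$, so their torsion functions dominate $u$. Lemma 1 and dominated convergence yield
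\begin{equation}\label{linear}
\|\nabla u\|_{L^\infty} \leq \frac{n}{n+1} \avg{R k}, \qquad \mbox{where} \quad k = t(1+\eta(t)).
\end{equation}
Since $|\Omega| = \frac{\omega_n}{2} \avg{R^n}$, H\"older's inequality and Lemma 2 give
$$ \|\nabla u\|_{L^\infty} \leq \frac{n}{n+1} \avg{R^n}^{1/n} \avg{k^p}^{1/p} \leq \cupp_n |\Omega|^{1/n}.$$
By \eqref{green}, this implies $c_n \leq \cupp_n$. The lower bound is Lemma 3 with $d = 0$.
\end{proof}

\begin{proof}[Proof of Theorem 1] Theorem 2 shows that $\log c_n = \log U_n - 1/n + O(n^{-2} \log n)$, and the asymptotic formula follows from Lemma 4. The value of $c_2$ is taken from \cite[Theorem 1.1]{young} and plays no role in the argument. For the monotonicity it suffices, by \eqref{lower} and Theorem 2, to show that
\begin{equation}\label{goal}
\clow_n > \cupp_{n+1} \qquad \mbox{for all}~n \geq 2.
\end{equation}
Both sides are explicit. Table 1 lists their values, with $\clow_n$ rounded down and $\cupp_{n+1}$ rounded up, and settles the cases $n \leq 15$.

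\begin{table}[h!]
\begin{tabular}{c|c|c||c|c|c}
$n$ & $\clow_n$ & $\cupp_{n+1}$ & $n$ & $\clow_n$ & $\cupp_{n+1}$\\[2pt]
\hline
2 & 0.33863 & 0.33400 & 9 & 0.23754 & 0.23743\\
3 & 0.30031 & 0.29745 & 10 & 0.23394 & 0.23384\\
4 & 0.27786 & 0.27694 & 11 & 0.23093 & 0.23084\\
5 & 0.26401 & 0.26365 & 12 & 0.22837 & 0.22828\\
6 & 0.25446 & 0.25426 & 13 & 0.22616 & 0.22607\\
7 & 0.24739 & 0.24725 & 14 & 0.22423 & 0.22415\\
8 & 0.24192 & 0.24180 & 15 & 0.22254 & 0.22246
\end{tabular}
\vspace{5pt}
\caption{The inequality \eqref{goal} in low dimensions.}
\end{table}

Let now $n \geq 16$, let $\beta$ be as in \eqref{lower} and put $L = \log M$. Then
\begin{align*}
\log \frac{\clow_n}{\cupp_{n+1}} &= \log \frac{n^3+n^2+4}{n^3+n^2+2n+2} + \left[L(1+\beta) - \frac{L(n\beta)}{n} - \frac{L(p)}{p}\right] \\
&\quad + \log \frac{U_n}{U_{n+1}} - \log(1 + \varepsilon_{n+1}).
\end{align*}
We estimate the four terms in turn.
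\begin{enumerate}
\item By $\log(1+x) \leq x$, the first term is at least $-2(n-1)/(n^2(n+1))$.
\item The number $1 + \beta$ is the convex combination of $n\beta$ and $p$ with weights $1/n$ and $1/p$. We have $p - n\beta = 2/(n-1)$ and $n\beta \geq 14/15$. For $a \geq 14/15$,
$$ L''(a) \leq \frac14 \psi'\left(\frac{a+1}{2}\right) = \sum_{j \geq 0} \frac{1}{(a+1+2j)^2} \leq \left(\frac{30}{29}\right)^2 \frac{\pi^2}{24} < \frac12.$$
The second term is therefore at least
$$ -\frac{(p - n\beta)^2}{4np} = -\frac{1}{n^2(n-1)}.$$
\item The middle term in Lemma 4 decreases with $n$, and $n \log(1+1/n) \leq 1$. Hence
$$ \log \frac{U_n}{U_{n+1}} \geq \frac{\frac12 \log n + a_0 - \frac12}{n(n+1)} - \frac{1}{2n^3}.$$
\item Since $n(n+1)\log(1+2/n) \leq 2(n+1) \leq (n-1)\log n$, we have
$$ \log(1+\varepsilon_{n+1}) \leq \frac{\log(n+2)}{4(n^2+2n-1)} \leq \frac{\log n}{4n(n+1)}.$$
\end{enumerate}
Altogether,
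\begin{align*}
n(n+1) \log \frac{\clow_n}{\cupp_{n+1}} &\geq \frac{\log n}{4} + a_0 - \frac52 + \frac1n\left(2 - \frac{n+1}{n-1} - \frac{n+1}{2n}\right) \\
&\geq \frac{\log n}{4} + \frac{1}{3n} - 0.701.
\end{align*}
The last expression increases with $n$ and exceeds $0.01$ at $n = 16$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem 3] We return to \eqref{linear} and use a standard stability version of H\"older's inequality (cf. \cite{aldaz}). The functions
$$ F_1 = \frac{R^n}{\avg{R^n}}, \qquad F_2 = \frac{k^p}{\avg{k^p}}, \qquad F_3 = \frac{t^p}{\avg{t^p}}$$
have average 1. The radial function of $\mathcal{G}_n$ is $t^{1/(n-1)}$, so its dilate $G$ of volume $|\Omega|$ satisfies $|\Omega \triangle G| = |\Omega| \avg{|F_1 - F_3|}$. By the inequality of arithmetic and geometric means,
$$ F_1^{\frac1n} F_2^{\frac1p} \leq \frac2n \sqrt{F_1F_2} + \left(1 - \frac2n\right)F_2 = \frac{F_1}{n} + \frac{F_2}{p} - \frac{\left(\sqrt{F_1} - \sqrt{F_2}\right)^2}{n}.$$
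Let $\kappa_0 = \avg{|F_1 - F_2|}$. Cauchy-Schwarz gives $\kappa_0^2 \leq 4 \langle (\sqrt{F_1} - \sqrt{F_2})^2 \rangle$, and therefore \eqref{linear} and Lemma 2 imply
$$ \|\nabla u\|_{L^\infty} \leq \left(1 - \frac{\kappa_0^2}{4n}\right) \cupp_n |\Omega|^{1/n}.$$
Comparing this with the hypothesis and $c_n \geq (1-1/n)U_n$, we get
$$ 1 - \frac{\kappa_0^2}{4n} \geq \frac{(1 - \delta/n)(1 - n^{-2})}{1+\varepsilon_n} \geq 1 - \frac{\delta}{n} - \frac{1}{n^2} - \varepsilon_n.$$
Lemma 2 also shows $F_2 \geq (1+\varepsilon_n)^{-p} F_3$, whence $\avg{|F_2 - F_3|} = 2\avg{(F_3 - F_2)_+} \leq 2p\varepsilon_n \leq 3\varepsilon_n$. Finally, $\varepsilon_n \leq (\log n)/(2n^2)$ for $n \geq 3$, and so
\[ \frac{|\Omega \triangle G|}{|\Omega|} \leq 2\sqrt{\delta + \frac1n + n\varepsilon_n} + 3\varepsilon_n \leq 2\sqrt{\delta} + \left(\sqrt{6} + \frac12\right)\sqrt{\frac{\log n}{n}}. \qedhere \]
\end{proof}

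\end{document}
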